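\documentclass[12pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\begin{document}

\title{Base-Point-Free and Semi-Positive Distinguished Line Bundles for Complex Surface Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reschke showed that a projective surface automorphism with positive entropy has a nef and big line bundle annihilated by its Salem polynomial. We prove that this line bundle can be chosen base-point-free, or semi-positive, exactly when the Salem polynomial annihilates no non-zero meromorphic two-form. This settles the case of rational surfaces, which Reschke left open. We also determine when the contraction of the periodic curves is projective and when it is K\"ahler, and we show that it is projective for every non-elementary group of automorphisms.
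\end{abstract}

\section{Overview}

A projective surface automorphism with positive entropy singles out a lattice of line bundles, which always has nef and big members. The aim of this paper is to find out how much more positivity that lattice carries. The answer depends on a single number, namely the factor by which the automorphism multiplies a meromorphic two-form.

Let \(\sigma\) be an automorphism of a connected compact K\"ahler surface \(X\). Let \(\lambda\) be a Salem number (degree two is allowed) with minimal polynomial \(S(t)\), and write \(W_S(\sigma)\) for the kernel of \(S(\sigma^*)\) on \(\Pic(X)\). Chern classes are taken in \(H^2(X,\R)\), and semi-positive forms are of class \(C^\infty\). The main theorem of Reschke \cite[Theorem 1.1]{res} says that \(W_S(\sigma)\) has a member with non-zero Chern class if and only if it has a nef and big member, and that this happens if and only if \(X\) is projective and \(\sigma\) has topological entropy \(\log(\lambda)\). The members of \(W_S(\sigma)\) are then called \emph{distinguished}. Our main theorem gives the exact condition under which ``nef'' can be strengthened to ``base-point-free.''

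\begin{theorem}\label{main}
With \(X\), \(\sigma\), \(\lambda\), and \(S(t)\) as above, the following statements are equivalent:
\begin{description}
\item[1)] Some member of \(W_S(\sigma)\) has a non-zero Chern class containing a semi-positive form;
\item[2)] Some member of \(W_S(\sigma)\) is big and base-point-free, and the curves contracted by its morphism are exactly the periodic curves of \(\sigma\);
\item[3)] \(\sigma\) has entropy \(\log(\lambda)\), and \(S(\sigma^*)\eta\neq0\) for every non-zero meromorphic two-form \(\eta\) on \(X\);
\item[4)] \(X\) is projective, \(\sigma\) has entropy \(\log(\lambda)\), and the normal surface obtained by contracting all periodic curves is projective; and
\item[5)] \(X\) is projective, \(\sigma\) has entropy \(\log(\lambda)\), and some curve on \(X\) is disjoint from all periodic curves.
\end{description}
\end{theorem}

With ``holomorphic'' in place of ``meromorphic,'' (3) is equivalent to Reschke's condition. Reschke obtained base-point-free and semi-positive distinguished line bundles when \(X\) is not rational or \(\sigma\) has no periodic curve. He used them to construct the measure of maximal entropy, and he left open whether they exist in the remaining case \cite[Theorem 1.3 and \S 4.3]{res}. Theorem \ref{main} decides this for every automorphism, and both answers occur. (See \S 6.) In higher dimensions, Xie \cite{xie} has computed which eigenvalues of an endomorphism are needed to produce big classes and ample classes. Those results are numerical, whereas Theorem \ref{main} depends on the analytic structure of \(X\) along the periodic curves.

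For the next three theorems, \(X\) is projective, \(\sigma\) has entropy \(\log(\lambda)>0\), and \(\pi:X\to Y\) is the contraction of the periodic curves.

\textbf{Definition.} An \emph{eigenform} is a non-zero meromorphic two-form \(\eta\) with \(\sigma^*\eta=\delta\eta\) for some \(\delta\in\C^*\), its \emph{multiplier}. We call \(\sigma\) \emph{twisted} if it has an eigenform whose multiplier is not a root of unity.

\begin{theorem}\label{mult}
If \(\sigma\) is twisted, then \(X\) is rational and the multiplier \(\delta\) is a Galois conjugate of \(\lambda\). In particular, if \(|\delta|\neq1\), then the entropy of \(\sigma\) is \(\bigl|\log|\delta|\bigr|\).
\end{theorem}

For blow-ups of \(\mathbb{P}^2\) at smooth points of an invariant reduced cubic, the link between \(\delta\) and the action on cohomology is due to McMullen \cite{mcm}; see also \cite{bk1}. Theorem \ref{mult} makes no assumption on the divisor of \(\eta\), which is non-reduced in natural examples. (See \S 6.2.)

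Let \(e_+\) and \(e_-\) be non-zero nef classes with \(\sigma^*e_\pm=\lambda^{\pm1}e_\pm\). For real classes, the dividing line is in a different place.

\begin{theorem}\label{kahler}
The following statements are equivalent:
\begin{description}
\item[1)] The class \(e_++e_-\) contains a semi-positive form;
\item[2)] \(Y\) is a K\"ahler space; and
\item[3)] \(\sigma\) has no eigenform with multiplier \(\lambda\) or \(\lambda^{-1}\).
\end{description}
\end{theorem}

If one asks for less regularity, Reschke's theorem can be strengthened without any extra hypothesis.

\begin{theorem}\label{holder}
There is always a nef and big distinguished line bundle with a Hermitian metric whose weights are plurisubharmonic and H\"older continuous, and which is smooth with positive curvature off the periodic curves.
\end{theorem}

The H\"older exponent cannot in general exceed \(1/2\). (See \S 6.1.)

A subgroup of \(\Aut(X)\) is \emph{non-elementary} if its image in \(\mathrm{GL}(\NS(X))\) contains a non-abelian free group. Cantat and Dujardin \cite[Proposition 3.9]{cdj} proved that the contraction of the periodic curves of such a group is projective if the group contains a parabolic element. That hypothesis can be removed.

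\begin{corollary}\label{group}
Let \(\Gamma\) be a non-elementary group of automorphisms of a smooth complex projective surface. Then the contraction of the \(\Gamma\)-periodic curves is projective.
\end{corollary}

\textbf{Remark on earlier work.} The surface \(Y\) is studied by Cantat and Dupont \cite{cdp}. Their arXiv preprint states that \(Y\) is always projective (Theorem 9.4 there). As we recall it, the published version corrects this with a non-projective example having an invariant cuspidal cubic. We have not been able to consult that version, and we claim no novelty for the existence of a non-projective \(Y\); our contribution is the criterion. For K3 surfaces, the semi-positivity of \(e_++e_-\) follows from work of Filip and Tosatti \cite{ft}. Koike \cite{koi} found obstructions to semi-positivity along a smooth curve, and used them to give the first nef and big line bundle on a surface that is not semi-positive. Proposition \ref{jets} extends his method to arbitrary exceptional curves with simple normal crossings. Chen and Xiao \cite{cx} construct Lipschitz semi-positive metrics when the null locus is a smooth curve, and the proof of Theorem \ref{holder} is a normal-crossing variant of their construction. Neighborhoods of cuspidal curves with self-intersection zero are treated in \cite{ku}.

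The plan of the paper is this: \S 2 describes the periodic curves and relates the singularities of \(Y\) to eigenforms; \S 3 treats automorphisms that are not twisted; \S 4 shows that the eigenform of a twisted automorphism has a non-zero cohomology class; \S 5 identifies that class as the obstruction to semi-positivity and completes the proofs; and \S 6 contains examples.

\section{Periodic Curves and Two-Forms}

This section collects known facts (\S 2.1) and draws two consequences from them (\S 2.2 and \S 2.3). Standard surface theory is used as in \cite{bhpv}. Until \S 5.4, \(X\) is a smooth complex projective surface and \(\sigma\) has entropy \(\log(\lambda)>0\). We write \(dd^c=\frac{i}{2\pi}\partial\bar\partial\).

\subsection{Cohomology and Contraction}

We use the following facts, for which see \cite[\S 2.4 and \S 3]{res}, \cite[Proposition 3.1]{kaw}, and \cite{can}.

The surface \(X\) is rational, or it is birational to an abelian, K3, or Enriques surface. The characteristic polynomial of \(\sigma^*\) on \(H^2(X,\Q)\) is \(S(t)\) times a product of cyclotomic polynomials. Let \(N\) be the kernel of \(S(\sigma^*)\) on \(H^2(X,\Q)\). It is spanned by the Chern classes of distinguished line bundles. It is non-degenerate for the intersection form, and it has no invariant \(\Q\)-subspace other than \(0\) and \(N\). It is orthogonal to every class with a finite orbit, so in particular to \(K_X\) and to all periodic curves.

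The class \(u=e_++e_-\) lies in \(N_\R\) and is nef and big. An irreducible curve \(C\) is periodic if and only if \(u.C=0\), and there are finitely many such curves. Let \(D\) be their union, which may be empty, and let \(U=X-D\). The intersection matrix of \(D\) is negative definite, so Grauert's criterion gives a contraction \(\pi:X\to Y\) of \(D\) onto a normal compact complex surface. The automorphism descends to \(Y\), where it has no periodic curve. A \emph{K\"ahler form} on \(Y\) is a form given locally by \(dd^c\) of a smooth strictly plurisubharmonic function in a local embedding.

Let \(\mu:X'\to X\) be the minimal sequence of point blow-ups for which the reduced curve \(D'=\mu^{-1}(D)\) has simple normal crossings. Then \(\sigma\) lifts to \(X'\). Write \(\mathcal{F}|_D\) for the topological restriction of a sheaf, and put
\[R=H^1(D,\cO_X|_D)=\bigoplus\nolimits_{y\in\pi(D)}(R^1\pi_*\cO_X)_y.\]
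This finite-dimensional space is unchanged if \((X,D)\) is replaced by \((X',D')\). It surjects onto \(H^1(M,\cO_M)\) for every effective divisor \(M\) supported on \(D\) or on \(D'\). By the theorem on formal functions, \(R=H^1(nD,\cO_{nD})\) for large \(n\).

\subsection{Classes That Are Ample Modulo the Periodic Curves}

Call \(\alpha\in\NS(X)_\R\) \emph{ample modulo \(D\)} if it is orthogonal to all components of \(D\) and \(\alpha-E\) is ample for some effective \(\R\)-divisor \(E\) supported on \(D\). The support of \(E\) is then all of \(D\). Such a class is nef and big, and it is positive on every irreducible curve outside \(D\). The first assertion below is contained in \cite[Proposition 1.3]{kaw}.

\begin{lemma}\label{amp}
The class \(u\) is ample modulo \(D\), and so is the Chern class of some distinguished line bundle \(A\).
\end{lemma}

\emph{Proof:} By negative definiteness, there is an effective divisor \(E\) on \(D\) that is negative on every component of \(D\). Write \(u=H+F\) with \(H\) ample and \(F\) an effective \(\R\)-divisor, and take \(\epsilon>0\) small. Then \(H-\epsilon E\) is ample, so \(u-\epsilon E\) is positive on every irreducible curve outside \(F\). It is also positive on the finitely many components of \(F\), whether or not they lie in \(D\), and it has positive square. So \(u-\epsilon E\) is ample by the Nakai--Moishezon criterion. By openness, every class in \(N\) close to \(u\) is ample modulo \(D\). A multiple of such a class is the Chern class of a distinguished line bundle. \(\Box\)

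We fix such a line bundle \(A\) from now on.

\subsection{Meromorphic Two-Forms}

Let \(V\) be the space of meromorphic two-forms on \(X\) that are holomorphic on \(U\).

\begin{proposition}\label{forms}
The dimension of \(V\) is at most one. Its non-zero elements are exactly the eigenforms, and they have no zeros in \(U\). Moreover:
\begin{description}
\item[1)] If \(X\) is not rational, then \(R=0\) and \(\sigma\) is not twisted;
\item[2)] If \(X\) is rational and there is no eigenform, then \(R=0\); and
\item[3)] If \(X\) is rational and there is an eigenform with multiplier \(\delta\), then \(R\cong\C\) and \(\sigma^*\) acts on \(R\) by \(\delta^{-1}\).
\end{description}
\end{proposition}

\emph{Proof:} Let \(0\neq\eta\in V\). Both \(K_X\) and the polar divisor of \(\eta\) are orthogonal to \(u\). Hence so is the zero divisor of \(\eta\), which is therefore supported on \(D\). The quotient of two such forms has a principal divisor supported on \(D\), so it is constant by negative definiteness. Since \(V\) is invariant, \(\eta\) is an eigenform. Conversely, the divisor of an eigenform is invariant, so it is supported on \(D\).

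Suppose that \(X\) is not rational. Then \(\sigma\) descends to the minimal model, and passing to that model does not change \(Y\). So we may assume that \(K_X\) is numerically trivial. By adjunction, \(D\) consists of \((-2)\)-curves. Thus \(Y\) has only rational double points, and \(R=0\). The divisor of an eigenform is numerically trivial and supported on \(D\), so it is zero. The form therefore gives an eigenvector in \(H^{2,0}(X)\). This eigenvector is not in \(N_\C\), so its eigenvalue is a root of unity.

Suppose that \(X\) is rational. Then \(H^1(X,\cO_X)=H^2(X,\cO_X)=0\), and for large \(n\) we have equivariant isomorphisms
\[R\cong H^1(nD,\cO_{nD})\cong H^2(X,\cO_X(-nD))\cong H^0(X,K_X+nD)^*=V^*.\]
This gives (2) and (3). \(\Box\)

\section{Base-Point-Free Distinguished Line Bundles}

Here we show that triviality near \(D\) yields all of the positivity that we want (\S 3.1), and that it holds when \(\sigma\) is not twisted (\S 3.2). A line bundle is \emph{trivial near \(D\)} if it is holomorphically trivial on a neighborhood of \(D\). A real \((1,1)\)-class is \emph{trivial near \(D\)} if it contains a smooth closed \((1,1)\)-form vanishing on a neighborhood of \(D\).

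\subsection{From Local Triviality to Global Positivity}

Both lemmas below use standard arguments. The first goes back to Zariski, and the second is the gluing procedure used in \cite{ft}, \cite{koi}, and \cite{cx}.

\begin{lemma}\label{free}
Suppose that a positive power of \(A\) is trivial near \(D\). Then a positive power of \(A\) is base-point-free, and its morphism contracts exactly the curves in \(D\). Moreover, \(Y\) is projective and \(U\) contains a compact curve.
\end{lemma}

\emph{Proof:} After replacing \(A\) by a power, assume that \(A\) is trivial near \(D\) and that \(A-E\) is ample, with \(E\) integral, effective, and supported on \(D\). For large \(k\), the bundle \(k(A-E)\) is very ample and has no first cohomology. So \(kA\) has no base point in \(U\), and
\[H^0(X,kA)\to H^0(kE,kA)\cong H^0(kE,\cO_{kE})\]
is surjective. A lift of \(1\) does not vanish anywhere on \(D\). Thus \(kA\) is base-point-free, and the zero divisor of the lift is a curve in \(U\). The morphism given by \(kA\) contracts exactly the curves orthogonal to \(A\). Its Stein factorization is therefore \(\pi\), and \(Y\) is projective. \(\Box\)

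\begin{lemma}\label{glue}
Let \(\alpha\) be ample modulo \(D\), and let \(\theta\) be a smooth \((1,1)\)-form in \(\alpha\).
\begin{description}
\item[1)] Let \(v\) be a continuous function near \(D\) that is smooth with \(\theta+dd^cv>0\) off \(D\). Then there is a continuous function \(\tilde v\) on \(X\) that equals \(v\) near \(D\) and is smooth with \(\theta+dd^c\tilde v>0\) on \(U\).
\item[2)] If \(\alpha\) is trivial near \(D\), then it contains the pull-back of a K\"ahler form on \(Y\).
\end{description}
\end{lemma}

\emph{Proof:} Choose a K\"ahler form \(\kappa\) in \(\alpha-E\). The Poincar\'e--Lelong formula gives a smooth function \(\psi\) on \(U\), tending to \(-\infty\) at \(D\), with \(\theta+dd^c\psi=\kappa\). Let \(W\) be a relatively compact neighborhood of \(D\) in the domain of \(v\). Add a constant to \(\psi\) so that \(\psi>v+1\) on \(\partial W\). For (1), let \(\tilde v\) be a regularized maximum of \(v\) and \(\psi\) on \(W\), and let it be \(\psi\) elsewhere. For (2), choose \(\theta\) to vanish near \(D\), and apply (1) to \(v=\|x\circ\pi\|^2\), where \(x\) is a local embedding of \(Y\) at each point of \(\pi(D)\). \(\Box\)

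\subsection{Automorphisms That Are Not Twisted}

\begin{proposition}\label{untw}
Suppose that \(\sigma\) is not twisted. Then there is an integer \(q>0\) such that \(L^{\otimes q}\) is trivial near \(D\) for every distinguished line bundle \(L\). Consequently, every class in \(N_\R\) is trivial near \(D\).
\end{proposition}

\emph{Proof:} The germ of \(L\) along \(D\) is an element of the middle term of the exact sequence
\[R\to H^1(D,\cO_X^*|_D)\to H^2(D,\Z).\]
Since \(L\) has degree zero on each component of \(D\), the germ comes from \(R\). By Proposition \ref{forms}, some power \((\sigma^*)^k\) is the identity on \(R\). So the germ is annihilated by both \(S(\sigma^*)\) and \((\sigma^*)^k-1\). The polynomials \(S(t)\) and \(t^k-1\) are coprime over \(\Q\), so the ideal that they generate in \(\Z[t]\) contains a positive integer \(q\). This integer annihilates the germ. The last statement follows by taking real linear combinations of curvature forms that vanish near \(D\). \(\Box\)

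\section{Twisted Automorphisms}

Throughout this section, \(\sigma\) is twisted, with eigenform \(\eta\) and multiplier \(\delta\). By Proposition \ref{forms}, \(X\) is rational and \(R\cong\C\). After describing the topology of \(D\) (\S 4.1), we show that \(\eta\) has a holomorphic primitive on a punctured neighborhood of \(D\) (\S 4.2) but is not exact on \(U\) (\S 4.3).

\subsection{Topology of the Periodic Curves}

\begin{proposition}\label{tree}
The curve \(D'\) is a disjoint union of trees of rational curves. Moreover, \(H^1(D,\Z)=0\), the map \(H^2(X,\C)\to H^2(U,\C)\) is surjective, and \(H^1(W-D,\C)=0\) for every regular neighborhood \(W\) of \(D\).
\end{proposition}

\emph{Proof:} The space \(H^1(D',\cO_{D'})\) is an extension of the sum of the spaces \(H^1(C,\cO_C)\), over the components \(C\), by the first cohomology of the dual graph. An automorphism of a finite graph, or of a smooth compact curve, acts with finite order on cohomology. So every eigenvalue of \(\sigma^*\) on \(H^1(D',\cO_{D'})\) is a root of unity. But this space is a quotient of \(R\), where \(\sigma^*\) acts by \(\delta^{-1}\). Hence it is zero, which is the first statement.

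Blowing up points does not change the first cohomology of a neighborhood, so \(H^1(D,\Z)=0\). Then \(H^3(X,U;\C)\cong H_1(D,\C)=0\), which gives the surjectivity. Finally, there is an exact sequence
\[0=H^1(W,\C)\to H^1(W-D,\C)\to H_2(D,\C)\to H^2(D,\C),\]
in which the last map is the intersection matrix and so is injective. \(\Box\)

\subsection{From the Multiplier to Local Primitives}

We take a formal ``logarithm'' of \(\sigma\) and apply Cartan's formula. The circle of ideas is familiar in singularity theory: exactness of two-forms is tied to quasi-homogeneity in \cite{wah}, and quasi-homogeneity is deduced from a contracting automorphism in \cite{fr}. The argument below does not require \(\sigma\) to be contracting, and it allows \(|\delta|=1\).

\begin{proposition}\label{local}
Every \(y\in\pi(D)\) has a punctured neighborhood in \(Y\) on which \(\eta\) is the differential of a holomorphic one-form.
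\end{proposition}

\emph{Proof:} Replace \(\sigma\) by an iterate fixing \(y\); the multiplier is still not a root of unity. Let \(B=\cO_{Y,y}\), with maximal ideal \(\fm\) and completion \(\hat B\). In this proof, ``exact'' means having a holomorphic primitive on a punctured neighborhood of \(y\).

\emph{Step 1: There is an integer \(k_0\) such that \(g\eta\) is exact for all \(g\in\fm^{k_0}\).} Let \(F\subseteq D'\) be the fiber of \(\pi'=\pi\circ\mu\) over \(y\). Choose an effective divisor with support \(F\) that is negative on every component of \(F\). By relative Serre vanishing, a large multiple \(M\) of it satisfies \((R^1\pi'_*\cO_{X'}(-M))_y=0\). We claim that the complex
\[0\to\cO_{X'}(-M)\xrightarrow{d}\Omega^1_{X'}(\log F)(-M)\xrightarrow{d}\Omega^2_{X'}(\log F)(-M)\to0\]
is exact at every point of \(F\).

Take coordinates in which \(F\) is \(\{w=0\}\) or \(\{zw=0\}\), and let \(e=w\,\partial/\partial w\). Contraction with \(e\) preserves the complex. In the standard logarithmic frames, the Lie derivative \(di_e+i_ed\) multiplies the monomial \(z^aw^b\) by \(b\), and only exponents \(b\geq1\) occur. So this operator is both invertible and null-homotopic on the complex of stalks, which proves the claim.

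Now restrict the complex to \(F\) and take cohomology. Since \(H^1(F,\cO_{X'}(-M)|_F)=0\), every section of the last sheaf near \(F\) is exact. For large \(k_0\) and \(g\in\fm^{k_0}\), the pull-back of \(g\eta\) is such a section.

\emph{Step 2: A formal vector field.} For \(f,g\in B\), define \(\{f,g\}\) by \(df\wedge dg=\{f,g\}\eta\). Since \(\eta\) has no zeros off \(y\) and \(B\) is normal, \(\{f,g\}\in B\). The bracket is a derivation in each variable. So \(\{\fm^{k+1},B\}\subseteq\fm^k\), and the bracket extends to \(\hat B\). Also,
\[\sigma^*\{f,g\}=\delta^{-1}\{\sigma^*f,\sigma^*g\}.\]
As \(\delta\) has infinite order and \((\C,+)\) is divisible, there is a group homomorphism \(\ell:\C^*\to(\C,+)\) with \(\ell(\delta)=1\). For an invertible operator \(T\) on a finite-dimensional space, let \(\ell(T)\) act by the scalar \(\ell(a)\) on the generalized eigenspace for \(a\). Suppose that a bilinear map \(b\) satisfies \(T_3b(f,g)=a_0\,b(T_1f,T_2g)\). Then it sends the generalized eigenspaces for \(a_1\) and \(a_2\) into the one for \(a_0a_1a_2\), and therefore
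\[\ell(T_3)b(f,g)=b(\ell(T_1)f,g)+b(f,\ell(T_2)g)+\ell(a_0)b(f,g).\]
The operators \(\ell(\sigma^*)\) on the spaces \(B/\fm^k\) are compatible, so they define a continuous operator \(\xi\) on \(\hat B\). The last formula, applied to multiplication, shows that \(\xi\) is a derivation. Applied to the brackets \(B/\fm^{k+1}\times B/\fm^{k+1}\to B/\fm^k\), it gives
\begin{equation}\label{formal}
\{\xi f,g\}+\{f,\xi g\}-\xi\{f,g\}=\{f,g\}.
\end{equation}

\emph{Step 3: Approximation.} Write \(B=\C\{x_1,\dots,x_n\}/(P_1,\dots,P_r)\). Continuous derivations of \(B\) and of \(\hat B\) are the solutions, in \(B^n\) and in \(\hat B^n\), of the linear system \(\sum_j(\partial P_i/\partial x_j)v_j=0\). Since \(\hat B\) is flat over \(B\), for each \(k\) there is a derivation \(v\) of \(B\) with \((v-\xi)B\subseteq\fm^k\hat B\). It is a holomorphic vector field on a punctured neighborhood of \(y\). By normality, the Lie derivative of \(\eta\) along \(v\) is
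\[d(i_v\eta)=h\eta\quad\text{for some }h\in B.\]
Differentiating \(df\wedge dg=\{f,g\}\eta\) along \(v\) gives
\[\{vf,g\}+\{f,vg\}-v\{f,g\}=h\{f,g\}.\]
Subtracting (\ref{formal}), we find \((h-1)\{f,g\}\in\fm^{k-1}\).

Fix \(f\) and \(g\), independently of \(k\), with \(\{f,g\}\neq0\). Since \(B\) is a domain, the Artin--Rees lemma gives \(h-1\in\fm^{k-k_1}\) with \(k_1\) independent of \(k\). Take \(k\geq k_0+k_1\). Then \(\eta=d(i_v\eta)+(1-h)\eta\) is exact by Step 1. \(\Box\)

\subsection{From Local Primitives to Cohomology}

\begin{proposition}\label{nonexact}
The class of \(\eta\) in \(H^2(U,\C)\) is not zero.
\end{proposition}

\emph{Proof:} Suppose that \(\eta=d\beta\) for a smooth one-form \(\beta\) on \(U\). By Proposition \ref{local}, there is a regular neighborhood \(W\) of \(D\) with \(\eta=d\beta_0\) on \(W-D\) and \(\beta_0\) holomorphic. By Proposition \ref{tree}, \(\beta-\beta_0=dg\) on \(W-D\). Subtract \(d(\chi g)\) from \(\beta\), where \(\chi\) has compact support in \(W\) and equals \(1\) near \(D\). We may thus assume that \(\beta=\beta_0\) near \(D\).

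The \((0,1)\)-part of \(\beta\) is \(\bar\partial\)-closed and vanishes near \(D\), so it extends by zero to \(X\). Since \(H^1(X,\cO_X)=0\), it equals \(\bar\partial f\) for a smooth function \(f\). Then \(\gamma=\beta-df\) has type \((1,0)\) and satisfies \(d\gamma=\eta\). So \(\gamma\) is holomorphic on \(U\), and \(i_v\eta=\gamma\) defines a non-zero holomorphic vector field \(v\) on \(U\).

Because \(Y\) is normal, \(v\) is a derivation of \(\cO_Y\). Because \(Y\) is compact, it integrates to a one-parameter group of automorphisms \cite{kau}. These automorphisms, and \(\sigma\), lift to the minimal resolution \(X_0\) of \(Y\), which is a projective rational surface. So \(\Aut(X_0)\) is uncountable, and its identity component is a linear algebraic group of positive dimension.

We finish with a standard argument (compare \cite{har}). Let \(G\) be a connected one-dimensional algebraic subgroup. It preserves every irreducible curve with negative self-intersection, and it has a non-constant invariant rational function by Rosenlicht's theorem. A \(G\)-invariant irreducible curve is either fixed pointwise or contained in a member of the resulting pencil. Only finitely many curves of either kind have negative self-intersection. On the other hand, \(X_0\) has an automorphism with positive entropy, so it is neither \(\mathbb{P}^2\) nor a Hirzebruch surface, and it contains a \((-1)\)-curve. By minimality, this curve is not contracted in \(Y\), so it is not periodic. Its orbit consists of infinitely many \((-1)\)-curves, a contradiction. \(\Box\)

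\begin{proposition}\label{class}
The multiplier \(\delta\) is a root of \(S(t)\). Let \(c\in N_\C\) be a corresponding eigenvector. Then every rational class orthogonal to \(c\) is orthogonal to \(N\), and every curve on \(X\) meets \(D\).
\end{proposition}

\emph{Proof:} By Proposition \ref{nonexact}, \(\delta\) is an eigenvalue of \(\sigma^*\) on \(H^2(U,\C)\), which is a quotient of \(H^2(X,\C)\) by Proposition \ref{tree}. As \(\delta\) is not a root of unity, it is a root of \(S(t)\) and a simple eigenvalue. We may therefore scale \(c\) so that \(c|_U=[\eta]\).

Let \(\alpha\) be a rational class with \(\alpha.c=0\). The elements of \(N_\C\) orthogonal to the whole orbit of \(\alpha\) form an invariant subspace that is defined over \(\Q\) and contains \(c\). This subspace must be \(N_\C\).

If \(C\subseteq U\) were a compact irreducible curve, then \(c.C=\int_C\eta=0\). Hence \(u.C=0\), and \(C\) would lie in \(D\). \(\Box\)

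\section{Semi-Positive Forms}

We first prove a local statement that involves no dynamics (\S 5.1). We then apply it to twisted automorphisms (\S 5.2), construct H\"older metrics (\S 5.3), and assemble the proofs of the theorems (\S 5.4).

\subsection{Potentials Along an Exceptional Curve}

Let \(F=\bigcup F_i\) be a connected compact curve in a smooth complex surface, with simple normal crossings and negative definite intersection matrix. Its \emph{fundamental cycle} \(Z\) is the smallest non-zero effective divisor on \(F\) with \(Z.F_i\leq0\) for all \(i\); it satisfies \(Z\geq F\) \cite{art}.

Say that a smooth function \emph{vanishes on} \(M=\sum m_iF_i\) if, for each \(i\), all of its partial derivatives of order less than \(m_i\) vanish along \(F_i\). If \(M\geq F\), then a pluriharmonic germ at \(p\in F\) that vanishes on \(M\) equals \(\re g\) for a unique germ \(g\) of \(\cO(-M)\). Indeed, normalize \(g\) by \(g(p)=0\). Then \(g\) is zero on the branches of \(F\), and its holomorphic derivatives of positive order are twice those of \(\re g\).

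The next proof combines the Taylor expansion and circle averaging of Koike \cite{koi} with Laufer's way of building \(Z\) one component at a time \cite{lau}.

\begin{proposition}\label{jets}
Let \(\omega\) be a closed semi-positive \((1,1)\)-form near \(F\) with \(\int_{F_i}\omega=0\) for all \(i\). Then, near every point of \(F\), \(\omega\) has a smooth potential that vanishes on \(2Z\).
\end{proposition}

\emph{Proof:} Call a divisor \(M\geq F\) \emph{admissible} if \(\omega\) has a potential vanishing on \(M\) near every point of \(F\). The form \(\omega\) restricts to zero on each \(F_i\), so a local potential \(\varphi\) is harmonic on each branch. Where \(F=\{w=0\}\), subtract \(\varphi(z,0)\) from \(\varphi\). Where \(F=\{zw=0\}\), subtract \(\varphi(z,0)+\varphi(0,w)-\varphi(0,0)\). This shows that \(F\) is admissible.

\emph{Claim: Let \(M\) be admissible, and let \(C\) be a component with multiplicity \(m\) in \(M\). If \(m\) is odd or \(M.C>0\), then \(M+C\) is admissible.}

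Take coordinates centered at a point of \(C\) with \(C=\{w=0\}\). If a second component passes through the point, let it be \(\{z=0\}\) and let \(n\) be its multiplicity; otherwise put \(n=0\). A potential vanishing on \(M\) has an expansion
\[\varphi=\Phi+O(|w|^{m+1}),\qquad\Phi(z,w)=\sum\nolimits_{j+k=m}\varphi_{jk}(z)w^j\bar w^k.\]
The coefficients are smooth. They are \(O(|z|^n)\), because the derivatives of \(\varphi\) in \(z,\bar z\) of order less than \(n\) vanish identically on \(\{z=0\}\). The function \(\Phi\) is the locally uniform limit of \(t^{-m}\varphi(z,tw)\) as \(t\to0^+\), so it is plurisubharmonic.

The average of \(\Phi\) under the rotations \(w\mapsto e^{i\vartheta}w\) is \(a(z)|w|^m\), where \(a=\varphi_{m/2,m/2}\) for even \(m\) and \(a=0\) for odd \(m\). This average is plurisubharmonic, so \(a\geq0\). It does not depend on the choice of \(\varphi\), since a pluriharmonic function vanishing on \(C\) has average zero. Under a change of coordinates, \(\Phi\) transforms as a function on the normal bundle of \(C\). So the averages form one global function on that bundle.

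Suppose that this function is not identically zero. Restricting it to graphs \(w=e^{h(z)}\) shows that \(a\,e^{m\re h}\) is subharmonic for every polynomial \(h\). By the usual criterion, \(\log a\) is subharmonic. Since \(C\) is connected, \(\log a\) is not identically \(-\infty\) in any chart. Thus \(a^{2/m}|w|^2\) is a singular Hermitian metric on the normal bundle, and the positive measure \(dd^c\log a\) on \(C\) has total mass \(-mC^2/2\). At a node, \(a=O(|z|^n)\) forces an atom of mass at least \(n/2\). Summing over the nodes gives
\[-mC^2\geq(M-mC).C,\]
that is, \(M.C\leq0\). Since \(m\) must also be even, this contradicts the hypothesis of the claim.

So \(a=0\) everywhere. The rotations of the semi-positive form \(dd^c\Phi\) then have average zero, and hence \(dd^c\Phi=0\). It follows that \(\Phi=\re(b(z)w^m)\), with \(b\) holomorphic and divisible by \(z^n\). The potential \(\varphi-\Phi\) vanishes on \(M+C\), which proves the claim.

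Now let \(M\) be admissible with \(M\leq2Z\) and \(M\neq2Z\). If some component \(C\) has odd multiplicity, then \(M+C\leq2Z\). Otherwise \(M/2\) is integral and smaller than \(Z\), so \(M.C>0\) for some component \(C\). In that case \((2Z-M).C<0\), so \(C\) occurs in \(2Z-M\), and again \(M+C\leq2Z\). Starting from \(F\) and applying the claim finitely many times, we reach \(2Z\). \(\Box\)

\subsection{The Obstruction for Twisted Automorphisms}

\begin{proposition}\label{obst}
Suppose that \(\sigma\) is twisted, and let \(c\) be as in Proposition \ref{class}. Let \(\alpha\in H^{1,1}(X)_\R\) be orthogonal to all components of \(D\). Then \(\alpha\) is trivial near \(D\) if and only if \(\alpha.c=0\). If \(\alpha\) contains a semi-positive form, then \(\alpha.c=0\).
\end{proposition}

\emph{Proof:} Let \(\mathcal{H}\) be the sheaf of real pluriharmonic functions. Taking differences of local potentials identifies \(H^{1,1}(X)_\R\) with \(H^1(X,\mathcal{H})\). Since \(H^1(D,\R)=0\), the map \(\re:\cO_X\to\mathcal{H}\) gives an exact sequence
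\[0\to R\to H^1(D,\mathcal{H}|_D)\to H^2(D,\R).\]
So restriction defines an equivariant real-linear map \(\rho:D^\perp\to R\cong\C\), where \(D^\perp\subseteq H^2(X,\R)\) is the orthogonal complement of the components of \(D\).

We have \(\rho(\alpha)=0\) exactly when a form in \(\alpha\) has a single potential on a neighborhood of \(D\). Cutting off that potential shows that this is the same as \(\alpha\) being trivial near \(D\). If \(L\) is a line bundle with class in \(D^\perp\), then its transition functions near \(D\) can be written \(e^{g_{jk}}\) for a cocycle \((g_{jk})\). Up to a non-zero constant factor, \(\rho(c_1(L))\) is the class of this cocycle. So \(\rho(c_1(L))=0\) if and only if \(L\) is trivial near \(D\).

By Lemma \ref{free} and Proposition \ref{class}, \(A\) is not trivial near \(D\), so \(\rho\neq0\). By Proposition \ref{forms}, \(\rho\circ\sigma^*=\delta^{-1}\rho\). Hence \(\rho\) is the intersection with an eigenvector for \(\delta\). As this eigenvalue is simple, \(\rho(\alpha)\) is a fixed non-zero multiple of \(\alpha.c\). This proves the first statement.

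Suppose that \(\alpha\) contains a semi-positive form \(\omega\). Let \(Z\) be the sum of the fundamental cycles of the connected components of \(D'\). By Proposition \ref{jets}, \(\mu^*\omega\) has local potentials vanishing on \(Z\). Their differences are the real parts of unique sections of \(\cO_{X'}(-Z)|_{D'}\), and by uniqueness these sections form a cocycle. So \(\rho(\alpha)\) lies in the kernel of the surjection \(R\to H^1(Z,\cO_Z)\).

Artin's criterion \cite[Theorem 3]{art} says that the fundamental cycle of a singularity has non-negative arithmetic genus, and has genus zero exactly when the singularity is rational. Since \(R\neq0\), it follows that \(H^1(Z,\cO_Z)\neq0\). Since \(R\) has dimension one, the surjection is an isomorphism, and \(\rho(\alpha)=0\). \(\Box\)

\subsection{H\"older Continuous Metrics}

\begin{proposition}\label{metric}
Suppose that \(\sigma\) is twisted. Then \(A\) has a metric with H\"older continuous plurisubharmonic weights that is smooth with positive curvature on \(U\).
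\end{proposition}

\emph{Proof:} By Lemma \ref{glue}(1), it is enough to construct the metric near \(D\). We first work near \(D'\). Let \(s\) be the norm of the canonical section of \(\cO(D')\) for some smooth metric.

The divisors on \(D'\) that are negative on every component form a non-empty open cone of effective divisors. Choose integral members \(M_1,\dots,M_r\) of this cone that span all real divisors on \(D'\). Each \(-M_i\) is ample relative to \(Y\). So we can choose metrics for which the functions \(\psi_i=\log\|s_{M_i}\|^2\) have \(dd^c\psi_i\) equal, off \(D'\), to a K\"ahler form defined near \(D'\). The residues of the logarithmic forms \(\partial\psi_i\) are the multiplicities of the \(M_i\). It follows that
\[\kappa=\sum\nolimits_i(dd^c\psi_i+d\psi_i\wedge d^c\psi_i)\]
is comparable to \(|dz|^2+|dw/w|^2\) at a smooth point of \(D'\), and to \(|dz/z|^2+|dw/w|^2\) at a node.

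By Proposition \ref{tree}, \(\mu^*A\) is trivial on the reduced curve \(D'\). So near \(D'\) it has transition functions \(e^{g_{jk}}\) with \(g_{jk}\in\cO(-D')\). A partition of unity \((\chi_k)\) gives a smooth metric with weights \(\varphi_j=-2\sum_k\chi_k\re g_{jk}\). The functions \(\re g_{jk}\) are pluriharmonic, and both \(|g_{jk}|\) and \(|dg_{jk}|_\kappa\) are \(O(s)\). Therefore the curvature \(\theta\) satisfies \(\theta\geq-C_1s\,\kappa\) for a constant \(C_1\).

Take \(\epsilon>0\) so small that \(e^{\epsilon\psi_i}\geq s^{1/2}\) near \(D'\) for all \(i\), and put \(v=\sum_ie^{\epsilon\psi_i}\). Since
\[dd^ce^{\epsilon\psi_i}=e^{\epsilon\psi_i}(\epsilon\,dd^c\psi_i+\epsilon^2d\psi_i\wedge d^c\psi_i),\]
we have \(\theta+dd^cv\geq(\epsilon^2s^{1/2}-C_1s)\kappa>0\) on a punctured neighborhood of \(D'\). The weights \(\varphi_j+v\) are H\"older continuous, so they are plurisubharmonic across \(D'\) as well.

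It remains to descend through each blow-up in \(\mu\). In a frame pulled back from below, the weight is plurisubharmonic, hence constant on the exceptional curve. So it descends to a continuous plurisubharmonic function. If it has H\"older exponent \(\tau\) above, then it has exponent \(\tau/2\) below. To see this, center coordinates at the blown-up point and take small \(x,x'\) with \(|x'|\leq|x|\). If \(|x-x'|\leq|x|^2\), then the lifts of \(x\) and \(x'\) are at distance \(O(|x-x'|/|x|)=O(|x-x'|^{1/2})\). Otherwise, both lifts are within \(O(|x-x'|^{1/2})\) of the exceptional curve. \(\Box\)

\subsection{Proofs of Theorems}

\emph{Proof of Theorem \ref{mult}:} Combine Propositions \ref{forms} and \ref{class}. The only roots of \(S(t)\) off the unit circle are \(\lambda\) and \(\lambda^{-1}\). \(\Box\)

\emph{Proof of Theorem \ref{main}:} Each statement implies that \(X\) is projective and that \(\sigma\) has entropy \(\log(\lambda)\). For (1) and (2), this is \cite[Theorem 1.1]{res}. Under (3), the kernel of \(S(\sigma^*)\) on \(H^2(X,\Q)\) is a non-zero Hodge substructure with no \((2,0)\)-part. It therefore lies in \(\NS(X)_\Q\), and \(X\) is projective by \cite[Proposition 3.1]{res}.

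So we are in the setting of \S 2. If \(S(\sigma^*)\) annihilates a non-zero meromorphic two-form, then factoring \(S(t)\) over \(\C\) produces an eigenform whose multiplier is a root of \(S(t)\). Together with Theorem \ref{mult}, this shows that (3) holds if and only if \(\sigma\) is not twisted.

If \(\sigma\) is not twisted, then Proposition \ref{untw} and Lemma \ref{free} give (2), (4), and (5). Pulling back a Fubini--Study form gives (1).

If \(\sigma\) is twisted, then (5) fails by Proposition \ref{class}. So does (4), since a general hyperplane section of \(Y\) would avoid \(\pi(D)\). A class in \(N\) containing a semi-positive form is orthogonal to \(c\) by Proposition \ref{obst}. It is then orthogonal to \(N\) by Proposition \ref{class}, and so it is zero. Thus (1) fails, and with it (2). \(\Box\)

\emph{Proof of Theorem \ref{kahler}:} Assume (3). If \(\sigma\) is not twisted, then \(u\) is trivial near \(D\) by Proposition \ref{untw}. If \(\sigma\) is twisted, then \(e_\pm.c=0\) because \(\lambda^{\pm1}\delta\neq1\), and \(u\) is trivial near \(D\) by Proposition \ref{obst}. In both cases, Lemmas \ref{amp} and \ref{glue}(2) give (1) and (2).

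If (3) fails, then \(\sigma\) is twisted and \(c\) is a multiple of \(e_+\) or \(e_-\). Either (1) or (2) would give a semi-positive form on \(X\) whose class \(\alpha\) has \(\alpha^2>0\) and is orthogonal to the components of \(D\). The Hodge index theorem gives \(\alpha.c\neq0\), contrary to Proposition \ref{obst}. \(\Box\)

\emph{Proof of Theorem \ref{holder}:} If \(\sigma\) is twisted, use Proposition \ref{metric}. Otherwise, Proposition \ref{untw} and Lemma \ref{glue}(2) give a smooth metric on \(A\) with the required properties. \(\Box\)

\emph{Proof of Corollary \ref{group}:} We use two facts from \cite{cdj}. First, \(\Gamma\) contains a non-abelian free group whose non-trivial elements have positive entropy (\S 1.2 there). Second, a group with an element of positive entropy has such an element all of whose periodic curves are periodic for the whole group (Theorem D there).

By the first fact, the second applies to the commutator subgroup \(\Gamma'\). Let \(\sigma\in\Gamma'\) be the resulting element, so that its curve \(D\) is the union of the \(\Gamma'\)-periodic curves. Since \(\Gamma'\) is normal, \(D\) is \(\Gamma\)-invariant, and so it is also the union of the \(\Gamma\)-periodic curves. Thus \(\Gamma\) acts on the space \(V\) of Proposition \ref{forms}. As \(\dim V\leq1\), the subgroup \(\Gamma'\) acts trivially. So \(\sigma\) is not twisted, and \(Y\) is projective by Theorem \ref{main}. \(\Box\)

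\section{Examples of Rational Surface Automorphisms}

All of the automorphisms below act on rational surfaces and have periodic curves, so they lie outside the scope of \cite[Theorem 1.3]{res}. They show that \(Y\) can be projective, K\"ahler but not projective, or not K\"ahler.

\subsection{Invariant Cuspidal Cubics}

\emph{Automorphisms with no distinguished semi-positive form.} Let
\[S(t)=t^{10}+t^9-t^7-t^6-t^5-t^4-t^3+t+1\]
be Lehmer's polynomial. For each root \(\delta\) of \(S(t)\), McMullen \cite[\S 7]{mcm} constructs an automorphism \(\sigma\) of a blow-up \(X\) of \(\mathbb{P}^2\) at ten smooth points of a cuspidal cubic. The characteristic polynomial of \(\sigma^*\) on \(K_X^\perp\) is \(S(t)\). There is an eigenform with multiplier \(\delta\) whose polar divisor is the strict transform \(C\) of the cubic.

The distinguished line bundles are those orthogonal to \(C\). The class of a periodic curve is a positive multiple of \([C]\), and \(C^2=-1\), so \(D=C\). If \(H\) is the pull-back of a line, then \(H+3C\) is distinguished and nef, with square \(10\). By Theorem \ref{main}, neither this bundle nor any other non-trivial distinguished line bundle is semi-positive. By Theorem \ref{kahler}, the non-projective surface \(Y\) is K\"ahler for the eight roots \(\delta\) on the unit circle, and it is not K\"ahler for the two real roots.

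\emph{A bound on the H\"older exponent.} On the same surface, suppose that a distinguished line bundle \(L\) has plurisubharmonic weights with H\"older exponent \(\tau>1/2\). Let \(\nu:\mathbb{P}^1\to C\) be the normalization, given at the cusp by \(\nu(t)=(t^2,t^3)\). Since \(\nu^*L\) has degree zero, its metric is flat, and it has a section of constant norm one.

Write this section as \(g(t)\nu^*e\), where \(e\) is a frame at the cusp with weight \(\varphi\). Then
\[\log|g(t)|^2-\log|g(0)|^2=\varphi(\nu(t))-\varphi(\nu(0))=O(|t|^{2\tau})=o(|t|).\]
So \(g'(0)=0\), and the section descends to a trivialization of \(L|_C\). The surjection \(R\to H^1(C,\cO_C)\cong\C\) is an isomorphism, so \(L\) is trivial near \(C\). By Propositions \ref{obst} and \ref{class}, \(L\) is trivial. Thus the exponent in Theorem \ref{holder} is at most \(1/2\) for these automorphisms.

\subsection{Non-Reduced Polar Divisors}

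A birational map \((x,y)\mapsto(y,-\delta x+r(y))\), with \(r\) a rational function, multiplies \(dx\wedge dy\) by \(\delta\). This form has a triple pole along the line at infinity.

\emph{Twisted automorphisms.} Bedford and Kim \cite{bk3} find parameters for which \(r(y)=ay+1/y\) gives an automorphism with positive entropy of a blow-up of \(\mathbb{P}^2\), where \(|\delta|=1\) and \(\delta\) is not a root of unity. For these maps, \(e_++e_-\) contains a semi-positive form, but no non-trivial distinguished line bundle is semi-positive. The surface \(Y\) is K\"ahler and not projective.

\emph{Automorphisms that are not twisted.} In \cite{bk2}, the same authors construct continuous families of automorphisms with positive entropy of the above shape, with \(\delta=1\) and \(r\) a Laurent polynomial. Here \(Y\) has a singularity that is not rational, by Proposition \ref{forms}, and not log canonical, because of the triple pole. Nevertheless, Theorem \ref{main} shows that \(Y\) is projective and that there is a big base-point-free distinguished line bundle.

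\end{document}
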